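\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf The tail $\sigma$-field of multi-type continuous-state branching processes with immigration}
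\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all almost-sure limits of a continuous-state branching process with immigration $(Y_t,t\ge0)$ with $d$ types. The branching mechanism has finite mean and satisfies Grey's condition. It may be reducible, and the immigration is arbitrary. The tail $\sigma$-field is generated by a random set of types and by one vector $W=\lim A_tY_t$, where the matrices $A_t$ depend only on that set. This vector has dimension at most $d$ and has a density. The tail $\sigma$-field is trivial exactly when every supercritical class that the process can reach descends from a type whose immigration has an infinite logarithmic moment. For one supercritical type, Grey's limit thus generates the tail $\sigma$-field if $\int_0\frac{\Phi(u)}{|\Psi(u)|}\dd u<\infty$, and otherwise no renormalization, linear or not, has a random almost-sure limit. The main step is a theorem of Choquet--Deny type for complex Grey martingales, proved by a volume doubling argument.
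\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, Immigration, Reducible processes, Grey's martingale, Seneta--Heyde norming, Tail $\sigma$-field.

\section{Introduction}

Continuous-state branching processes with immigration (CBI processes) go back to Kawazu and Watanabe \cite{KW}. With finitely many types they are the affine processes on the orthant, see Duffie et al.\ \cite{DFS}. One of the oldest questions about them, and about their discrete ancestors, is which renormalizations of the population converge almost surely. For one type, see Seneta \cite{Seneta}, Heyde \cite{Heyde}, Grey \cite{Grey} and Cohn \cite{Cohn77}. Continuing a note of Pinsky \cite{Pinsky}, Foucart, Ma and Yuan \cite{FMY} proved the following dichotomy for a supercritical CBI process $(Y_t,t\ge0)$ with mechanisms $\Psi$ and $\Phi$. If $\int_0\frac{\Phi(u)}{|\Psi(u)|}\dd u<\infty$, then $\eta(t)Y_t$ has a positive and finite almost-sure limit for a suitable deterministic $\eta$. If the integral diverges there is no such $\eta$, although a non-linear renormalization converges in law.

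This leaves two questions. In the first regime, is the limit all that the process remembers? In the second, can a non-linear renormalization converge almost surely to a random limit? The bounded almost-sure limits of variables $f_n(Y_n)$ are exactly the bounded variables measurable with respect to the tail $\sigma$-field
\[\cT=\bigcap_{t\ge0}\sigma(Y_s,\,s\ge t).\]
Both questions therefore ask for a description of $\cT$.

For the supercritical Galton--Watson process with one type and no immigration, the tail $\sigma$-field was described by Lootgieter \cite{Loot}; see also Cohn \cite{Cohn79}, and Overbeck \cite{Overbeck} for related Martin boundaries. With several types, the growth rate is not the only limit. Kesten and Stigum found further martingale limits attached to large eigenvalues of the mean matrix \cite{KS66}, and studied reducible processes \cite{KS67}. Mossel and Peres \cite{MP} proved, for Markov chains on regular trees, that the type counts forget the root below the Kesten--Stigum threshold. Hoppe \cite{Hoppe} obtained the Seneta--Heyde norming in the positively regular case. For irreducible continuous-state processes, see Kyprianou et al.\ \cite{KPR} and Barczy et al.\ \cite{BPP}; the latter treat immigration with finite mean, and non-Perron limits under extra moment assumptions. Successful couplings, which imply that $\cT$ is trivial, were constructed for (sub)critical processes with one type by Li and Ma \cite{LM} and Chen and Ma \cite{CM}.

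We describe $\cT$ for every multi-type CBI process whose branching mechanism has finite mean and satisfies Grey's condition. We assume neither irreducibility, nor an $L\ln L$ condition, nor anything on the immigration. Call a type \emph{flooded} if it descends from a type whose immigration has an infinite logarithmic moment. Let $\cS$ be the set of types which are not flooded and descend from a surviving supercritical class. Theorem \ref{main} provides deterministic matrices $A^S_t$ such that
\[A^{\cS}_tY_t\underset{t\to\infty}{\longrightarrow}W\ \text{ a.s.}\qquad\text{and}\qquad \cT=\sigma(\cS,W)\ \text{ up to null sets.}\]
When $\cS\ne\varnothing$, the vector $W$ has dimension between $1$ and $d$ and has a density. So every almost-sure limit theorem for $Y$ is a function of a single linear one. This yields explicit criteria for the triviality of $\cT$ and for successful coupling (Corollary \ref{cor1}), and answers the two questions above under Grey's condition (Corollary \ref{cor2}). When the branching has finite variance we also compute the dimension of $W$ (Theorem \ref{dim}).

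With first moments only, the fluctuations of $Y_t$ need not have a limit law, so no local limit theorem is available. We use a volume argument instead. The volume occupied by the law of the population grows at most exponentially, while the population at time $n+m$ contains many independent copies of the population at time $n$. Hence, at infinitely many times, convolution increases this volume by a bounded factor only. At such times Plancherel's identity controls total variation by Fourier transforms. The choice of good scales is the device used by Gromov \cite{Gromov} for groups of polynomial growth, and this use of Plancherel's identity is standard in additive combinatorics \cite{TV}. It follows that complex versions of Grey's martingales generate $\cT$, much as characters describe bounded harmonic functions in the theorem of Choquet and Deny \cite{CD}. A theorem of Stromquist and Woodall \cite{SW} then lets us take the logarithms of these martingales.

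\textbf{Notation:} We write $e_1,\dots,e_d$ for the standard basis, $\one=(1,\dots,1)$, $|x|=\sum_j|x_j|$, $\ip{x}{y}=\sum_jx_jy_j$ and $\CC_+=\{\re z\ge0\}$. Inequalities between vectors hold coordinatewise. For a set $S$ of types, $\R^S$ is the space of vectors vanishing outside $S$, and $x^S$ is the projection of $x$ on it. The total variation norm is $\|\cdot\|$. The letters $m,n$ denote integers, and $c,C$ denote positive constants that may change from line to line.

Section \ref{prelim} collects definitions and four lemmas. The main theorem is stated in Section \ref{statement}. Sections \ref{secCD} and \ref{seclin} deal with processes without immigration, and Section \ref{secimm} completes the proof. Section \ref{secvar} treats finite variance.

\section{Preliminaries}\label{prelim}

We refer to \cite{DFS,BLP,Li} for the basic theory. For $\lambda\in\CC_+^d$ and $1\le i\le d$, let
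\begin{align*}
\Psi_i(\lambda)&=c_i\lambda_i^2-(B\lambda)_i+\int\big(e^{-\ip{\lambda}{z}}-1+\ip{\lambda}{z}\big)\pi_i(\dd z),\\
\Phi(\lambda)&=\ip{\beta}{\lambda}+\int\big(1-e^{-\ip{\lambda}{z}}\big)\nu(\dd z).
\end{align*}
Here $c_i\ge0$, $\beta\in\R_+^d$, and $\pi_i,\nu$ are measures on $\R_+^d\setminus\{0\}$ with $\int(|z|\wedge|z|^2)\pi_i(\dd z)<\infty$ and $\int(1\wedge|z|)\nu(\dd z)<\infty$. The real matrix $B$ satisfies $B_{ij}\ge\int z_j\pi_i(\dd z)$ for $j\neq i$. Let $v_t(\lambda)\in\CC_+^d$ solve $\partial_tv_t=-\Psi(v_t)$, $v_0=\lambda$. The CBI$(\Psi,\Phi)$ process $Y$ is the c\`adl\`ag Markov process on $\R_+^d$ whose transition laws $P_t(x)$ satisfy
\[\int e^{-\ip{\lambda}{y}}P_t(x,\dd y)=\exp\Big(-\ip{x}{v_t(\lambda)}-\int_0^t\Phi(v_s(\lambda))\dd s\Big).\]
When $\Phi\equiv0$ we call it a CB process and denote it by $X$, its transition laws by $Q_t(x)$ and its filtration by $(\cF_t)$. The branching property reads $P_t(x+y)=P_t(x)*Q_t(y)$. We write $\Q_{s,y}$ for the law of, and the expectation for, the CB process started from $y$ at time $s$. We put $\Q=\Q_{0,\one}$. One has $\Q_{0,y}[\ip{\lambda}{X_t}]=\ip{y}{e^{tB}\lambda}$, and
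\begin{equation}\label{vbounds}
|v^i_t(\lambda)|\le\sum_j(e^{tB})_{ij}|\lambda_j|,\qquad \re v_t(\lambda)\ge v_t(\re\lambda).
\end{equation}
On $\R_+^d$ the map $v_t$ is non-decreasing and concave, and $v_t(\lambda)=e^{tB}\lambda+o(|\lambda|)$ as $\lambda\to0$.

Throughout the paper we assume Grey's condition:
\begin{equation}\label{G}\tag{G}
\text{for some }t_0>0,\quad Q_{t_0}(x,\{0\})>0\ \text{ for all }x\in\R_+^d.
\end{equation}
It holds for instance if all $c_i>0$; see \cite{Grey,ChM} for integral criteria. Changing the unit of time, we take $t_0=1$. Then $Q_1(x)$ is compound Poisson with L\'evy measure $\sum_ix_i\ell_i$, for some finite measures $\ell_i$. Let $L$ be the largest of their masses. For $n\ge1$, $Q_n(x)$ is compound Poisson with intensity at most $L|x|$. Since $|1-w|^2\le2\re(1-w)$ for $|w|\le1$,
\begin{equation}\label{sector}
|v_1^i(\lambda)|^2\le2L\re v_1^i(\lambda)\le4L^2,\qquad\lambda\in\CC_+^d.
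\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] For $x,y\in\R_+^d$, $\|P_1(x+y)-P_1(x)\|\le\min\big(2L|y|,\ \sqrt L\sum_{j:y_j>0}y_j/\sqrt{x_j}\big)$. In particular this holds for $Q_1$.
\item[ii)] If $y\le z$ and $n\ge1$, then $Q_n(y)\le e^{L|z|}Q_n(z)$.
\item[iii)] If $x\in(0,\infty)^d$, then $\Q_{s,y}\ll\Q_{0,x}$ on $\sigma(X_t,t\ge s+1)$, for all $s\ge0$ and $y\in\R_+^d$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement ii) and the first bound in i) follow from the branching property and $Q_n(y,\{0\})\ge e^{-L|y|}$. By comparison with the Hellinger distance, the Poisson laws with parameters $a$ and $a+b$ are at distance at most $2(\sqrt{a+b}-\sqrt a)\le b/\sqrt a$. This gives the second bound. For iii), note that $Q_1(y)\ll Q_1(z)$ whenever $z\in(0,\infty)^d$. Moreover $Q_s(x)$ charges $(0,\infty)^d$, because $Q_s(x_ie_i)$ charges $\{z_i>0\}$ for each $i$. Hence $Q_1(y)\ll Q_{s+1}(x)$.
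\end{proof}

By iii), a tail event of $\Q$-probability one has probability one under every $\Q_{s,y}$. We shall use this often.

A \emph{harmonic function} for $P$ is a uniformly bounded sequence of Borel functions with $h_n=P_1h_{n+1}$, and likewise for $Q$. If $f$ is a bounded tail variable, its expectation $h_n(y)$ for the process started from $y$ at time $n$ is harmonic, and $h_n(Y_n)\to f$ a.s.\ for every initial law.

Write $i\to j$, and say that $j$ \emph{descends} from $i$, if $(e^{B})_{ij}>0$. Equivalently, $v^i_t(e_j)>0$ for all $t>0$. This relation is reflexive and transitive, and its communicating classes are called \emph{classes}. A class $D$ is \emph{supercritical} if the Perron eigenvalue $\rho_D$ of the submatrix $B_D$ is positive. A set of types \emph{dies out} if its mass is $0$ at all large times, and \emph{survives} otherwise.

A set $S$ of types is \emph{closed} if it contains the descendants of its elements. In that case a CB process started in $\R_+^S$ is a CB process with types $S$. Also, the projection of $Y$ on the complement of $S$ is a CBI process, whose mechanisms are the restrictions of $\Psi$ and $\Phi$. Both operations preserve \eqref{G}.

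\begin{lemma}\label{surv}
Let $X$ be a CB process and let $\cS(X)$ be the set of descendants of its surviving supercritical classes.
\begin{itemize}
\item[i)] A supercritical class with positive initial mass survives with positive probability.
\item[ii)] Type $j$ dies out a.s.\ on $\{j\notin\cS(X)\}$, and $X_n^j\to\infty$ in probability on $\{j\in\cS(X)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that there is a single class. The extinction probability is $e^{-\ip{x}{q}}$, where $q=v_1(q)$ is finite. If $q\ne0$, then $q<e^Bq$ in every coordinate, so the class is supercritical. Conversely, if it is supercritical with right Perron vector $r$, then $v_1(\epsilon r)\ge\epsilon r$ for small $\epsilon$, so $q\ge\epsilon r$. This proves i).

In general, let $I=\{i:i\to j\}$. The projection $X^I$ is a CB process. By \eqref{G} and L\'evy's zero-one law, either $I$ dies out or $|X^I_n|\to\infty$. The conditional expectation of $e^{-X^j_{n+1}}$ given $\cF_n$ is at most $e^{-c|X_n^I|}$. So $X^j_n\to\infty$ in probability on the event that $I$ survives. This event contains $\{j\in\cS(X)\}$. Conversely, if $I$ survives, it contains a surviving class whose strict ancestors all die out. That class eventually evolves as a CB process with a single class, so it is a.s.\ supercritical.
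\end{proof}

An \emph{orbit} is a family $(u_t,t\ge0)$ in $\CC_+^d$ such that $u_t=v_s(u_{t+s})$ for all $s,t\ge0$. It solves $u'=\Psi(u)$, and $e^{-\ip{u_t}{X_t}}$ is a bounded martingale. We call the limit of this martingale a \emph{Grey limit}. For $d=1$ and real $u$ these are the martingales of \cite{Grey}. By \eqref{vbounds} and \eqref{sector},
\begin{equation}\label{orb}
|u^i_t|^2\le2L\re u^i_t,\qquad |u_t|\le C|u_{\lceil t\rceil}|.
\end{equation}

\begin{lemma}\label{orbits}
\begin{itemize}
\item[i)] Let $\lambda_n\in\CC_+^d$ be given for infinitely many $n$. A subsequence of $e^{-\ip{\lambda_n}{X_n}}$ converges weakly in $L^2(\Q)$ to a Grey limit.
\item[ii)] An orbit which tends to $0$ does so exponentially fast.
\end{itemize}
\end{lemma}
\begin{proof}
i) By \eqref{sector}, along a subsequence $v_{n-m}(\lambda_n)\to u_m$ for every $m$. Then $u_m=v_1(u_{m+1})$, so $(u_m)$ extends to an orbit. For every $m$ we have $\Q[e^{-\ip{\lambda_n}{X_n}}|\cF_m]\to e^{-\ip{u_m}{X_m}}$, which is the claim.

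ii) We treat a class $D$, assuming the result on the set $D'$ of its strict descendants. Suppose $\rho_D>0$, and let $l$ be a positive left Perron vector of $B_D$. By \eqref{vbounds}, $\ip{l}{\re u_n^D}\ge e^{\rho_D/2}\ip{l}{\re u_{n+1}^D}$ for large $n$, and \eqref{orb} concludes. If $\rho_D\le0$, the powers of $e^{B_D}$ are bounded. Iterating the first inequality of \eqref{vbounds} gives $|u^D_n|\le C|u^D_{n+N}|+C\sum_{m=1}^N|u^{D'}_{n+m}|$ with $C$ independent of $n$ and $N$. Let $N\to\infty$.
\end{proof}

Stromquist and Woodall \cite{SW} proved that, given $p$ non-atomic probability measures on $[0,1]$ and $\alpha\in[0,1]$, some union of at most $p$ intervals has mass $\alpha$ under each of them.

\begin{lemma}\label{curve}
Let $\gamma:[0,1]\to\R^d$ be continuous and $\alpha\in[0,1]$. There are $a_l,b_l\in[0,1]$ such that $\alpha(\gamma(1)-\gamma(0))=\sum_{l=1}^{2d}(\gamma(b_l)-\gamma(a_l))$.
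\end{lemma}
\begin{proof}
If $\gamma$ is piecewise linear, apply the above result to the normalized positive and negative parts of the measures $\dd\gamma_j$, omitting those that vanish. The general case follows by uniform approximation and compactness of $[0,1]^{4d}$.
\end{proof}

Lastly, we recall a classical fact, see \cite[Section 7]{Sato}. The \emph{exponent} of an infinitely divisible law is the continuous function $w$ with $w(0)=0$ such that $e^{-w}$ is its characteristic function.
\begin{itemize}
\item[(ID)] If infinitely divisible laws converge weakly to a probability measure, then the limit is infinitely divisible and the exponents converge pointwise to its exponent.
\end{itemize}

\section{Results}
\subsection{Almost-sure limits and the tail $\sigma$-field}\label{statement}

A type is \emph{flooded} if it descends from a type $i$ such that
\begin{equation}\label{heavy}
\int\ln(1+z_i)\,\nu(\dd z)=\infty,\qquad\text{equivalently}\qquad\int_0\frac{\Phi(ue_i)}{u}\dd u=\infty.
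\end{equation}
Let $\cS$ be the random set of types which are not flooded and descend from a supercritical class that survives in $Y$. We agree that $\R^0=\{0\}$.

\begin{theorem}\label{main}
Let $Y$ be a CBI$(\Psi,\Phi)$ process satisfying \eqref{G}. For each set $S$ of types there are an integer $k(S)\le\#S$ and real $k(S)\times d$ matrices $(A^S_t,t\ge0)$, depending only on $(\Psi,\Phi)$ and $S$, such that for every initial law:
\begin{itemize}
\item[i)] $A^{\cS}_tY_t$ converges almost surely as $t\to\infty$ to a random vector $W$;
\item[ii)] $\cT=\sigma(\cS,W)$ up to null sets;
\item[iii)] if $S\ne\varnothing$ and $\PP(\cS=S)>0$, then $k(S)\ge1$ and the law of $W$ given $\{\cS=S\}$ has a density on $\R^{k(S)}$.
\end{itemize}
\end{theorem}

\begin{remark}
i) If every type descends from a type $i$ with $\Phi(e_i)>0$, then $\cS$ is deterministic (Step 1 in Section \ref{secimm}), and $\cT=\sigma(W)$.

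ii) Neither \eqref{G} nor the finite mean can simply be dropped. Take $d=1$ and $\Phi\equiv0$. A subcritical process of infinite variation that fails \eqref{G} has a random almost-sure limit after a non-linear renormalization, but no finite non-zero one after a linear renormalization. The same is true of a non-explosive process with infinite mean. See \cite{Grey77,FM}.
\end{remark}

\begin{corollary}\label{cor1}
Let $x,y\in\R_+^d$, and let $\PP_x$ be the law of $Y$ started from $x$.
\begin{itemize}
\item[i)] $\cT$ is $\PP_x$-trivial if and only if every supercritical class descending from a type $i$ with $x_i+\Phi(e_i)>0$ is flooded.
\item[ii)] $\lim_{t\to\infty}\|P_t(x)-P_t(y)\|=\|\PP_x((\cS,W)\in\cdot)-\PP_y((\cS,W)\in\cdot)\|$. This limit is $0$ for all $x,y$ if and only if every supercritical class is flooded.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $\cT$ is trivial if and only if $\cS=\varnothing$ a.s. So i) follows from Lemma \ref{surv}-i). By reverse martingale convergence, the limit in ii) is the distance between $\PP_x$ and $\PP_y$ on $\cT$. The formula follows from Theorem \ref{main} with initial law $(\delta_x+\delta_y)/2$. If all supercritical classes are flooded, the right-hand side vanishes. Conversely, if the limit vanishes for all $x,y$, harmonic functions are constant, and i) applies with $x=\one$.
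\end{proof}

\begin{corollary}[One type]\label{cor2}
Let $d=1$ and $\Phi\not\equiv0$, and assume \eqref{G}. If $\Psi'(0+)<0$ and $\int_0\frac{\Phi(u)}{|\Psi(u)|}\dd u<\infty$, then $\cT$ is generated by the limit $W^\lambda=\lim v_{-t}(\lambda)Y_t$ of \cite[Section 3.1]{FMY}. In all other cases $\cT$ is trivial, so that every almost-sure limit of variables $f_t(Y_t)$ is constant.
\end{corollary}
\begin{proof}
In the first case $\cS=\{1\}$ and $k(\cS)=1$. Both $W$ and $W^\lambda$ are a.s.\ finite and non-zero, so the ratio of the two norming functions tends to a non-zero constant. In the other cases $\cS=\varnothing$.
\end{proof}

\subsection{Grey's martingales generate the tail $\sigma$-field}\label{secCD}

From here to the end of the proof of Proposition \ref{structure}, $X$ is a CB process for which
\[\Omega_*=\{\cS(X)=\{1,\dots,d\}\}\]
has positive $\Q$-probability. By Lemma \ref{surv}, $\min_jX^j_n\to\infty$ in probability on $\Omega_*$.

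\begin{proposition}\label{CD}
Let $f$ be a bounded real tail variable vanishing outside $\Omega_*$. If $\Q[fM]=0$ for every Grey limit $M$, then $f=0$ a.s.
\end{proposition}
\begin{proof}
We may assume $|f|\le1$. By the branching property we can fix a multiple $x_0$ of $\one$ with $\Q_{0,x_0}(\Omega_*)>3/4$. A \emph{cube} is a translate of $[0,1)^d$ by an integer vector, and $\chi$ is the uniform law on $[0,1)^d$.

Step 1: Let $K_n$ be the least number of cubes whose union has $Q_n(x_0)$-mass at least $1/2$. The mean of $|X_n|$ grows at most exponentially. So by Markov's inequality $K_ne^{-\gamma n}\to0$ for some $\gamma>0$. Call $n\ge1$ \emph{regular} if
\[K_{n+m}\le e^{\gamma m}K_n\quad\text{for all }m\ge0.\]
There are infinitely many regular times, since $\sup_{n\ge N}K_ne^{-\gamma n}$ is attained for every $N$.

Fewer than $K_n$ cubes have $Q_n(x_0)$-mass larger than $1/K_n$, so their total mass is less than $1/2$. Let $\mu_n$ be the restriction of $Q_n(x_0)$ to the other cubes. Then
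\begin{equation}\label{spread}
\|\mu_n\|\ge1/2,\qquad\text{and $\mu_n*\chi$ has a density bounded by }2^d/K_n.
\end{equation}

Step 2: We claim that for every $z\in\R_+^d$ and $\epsilon\in(0,1)$ there is $C$ such that, at every regular time $n$, some union of at most $CK_n$ cubes has $Q_n(z)$-mass at least $1-\epsilon$.

Choose $N$ with $(1-\epsilon)^N\le1/10$, and then $m$ with $\Q_{0,x_0}(X_m\ge Nz)\ge3/4$. Let $\Gamma$ be a union of $K_{n+m}$ cubes with $Q_{n+m}(x_0,\Gamma)\ge1/2$. By the Markov property at time $m$, there is $y\ge Nz$ with $Q_n(y,\Gamma)\ge1/4$. The law $Q_n(y)$ is that of an independent sum $\zeta_1+\dots+\zeta_N+\zeta'$ in which each $\zeta_l$ has law $Q_n(z)$.

Call a cube \emph{light} if its $Q_n(z)$-mass is at most $\delta=(10\cdot2^dNK_{n+m})^{-1}$, and let $p$ be the $Q_n(z)$-mass of the other cubes. Any translate of $\Gamma$ meets at most $2^dK_{n+m}$ cubes. Conditioning on all terms but $\zeta_l$, we see that the probability that the sum lies in $\Gamma$ and $\zeta_l$ lies in a light cube is at most $1/(10N)$. Therefore $1/4\le1/10+p^N$, whence $p\ge1-\epsilon$. At most $1/\delta\le10\cdot2^dNe^{\gamma m}K_n$ cubes are not light. This proves the claim.

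Step 3: Define the signed measure $\sigma_n=\Q[f;X_n\in\cdot\,]$. By Lemma \ref{orbits}-i) and the assumption on $f$,
\[\delta_n:=\sup_{\theta\in\R^d}\big|\Q[fe^{\ii\ip{\theta}{X_n}}]\big|\longrightarrow0.\]
Fix $s\in\N$, and let $F_n$ be the density of $\sigma_{n+s}*\mu_n*\chi$. We show that $\|F_n\|_{L^1}\to0$ along the regular times. By Plancherel's identity and \eqref{spread},
\[\|F_n\|_{L^2}\le\delta_{n+s}(2^d/K_n)^{1/2}.\]
The measure $|F_n(y)|\dd y$ is dominated by $\eta_n*\chi$, where
\[\eta_n=Q_{n+s}(\one)*Q_n(x_0)=\int Q_s(\one,\dd y)\,Q_n(y+x_0).\]
Choose $z$ with $\Q(X_s+x_0\le z)\ge1-\epsilon$. Apply Lemma \ref{basic}-ii), and Step 2 with $\epsilon e^{-L|z|}$ in place of $\epsilon$. At a regular time $n$, we find that $\eta_n*\chi$ has mass at most $2\epsilon$ outside a set of volume $CK_n$, where $C$ does not depend on $n$. By the Cauchy--Schwarz inequality,
\[\|F_n\|_{L^1}\le2\epsilon+(2^dC)^{1/2}\delta_{n+s}.\]
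Since $\epsilon$ is arbitrary, the assertion follows.

Step 4: Let $(h_n)$ be the harmonic function of the tail variable $\operatorname{sgn}f$. Enlarge the space by a CB process $X'$ started from $x_0$ and a variable $U$ of law $\chi$, with $X,X',U$ independent. Since $Q_n(x_0)-\mu_n$ has mass at most $1/2$,
\[\Q\big[f\,h_{n+s}(X_{n+s}+X'_n+U)\big]\le\|\sigma_{n+s}*Q_n(x_0)*\chi\|\le\tfrac12\Q[|f|]+\|F_n\|_{L^1}.\]
As $f$ vanishes outside $\Omega_*$, Lemma \ref{basic}-i) shows that deleting $U$ changes the left-hand side by $o(1)$ as $n\to\infty$. By the branching property, the conditional expectation of $h_{n+s}(X_{n+s}+X'_n)$ given $\cF_s$ is $h_s(X_s+x_0)$. Letting $n\to\infty$ along the regular times, we obtain
\[\Q\big[f\,h_s(X_s+x_0)\big]-2\,\Q\big[|f-\Q[f|\cF_s]|\big]\le\tfrac12\Q[|f|].\]
Now let $s\to\infty$. By Lemma \ref{basic}-i) again, $h_s(X_s+x_0)\to\operatorname{sgn}f$ in probability on $\Omega_*$. Hence $\Q[|f|]\le\frac12\Q[|f|]$.
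\end{proof}

\subsection{From Grey limits to a linear renormalization}\label{seclin}

Let $\cW$ be the vector space of real random variables, modulo $\Q$-null sets, of the form $\lim_{t\to\infty}\ip{\theta_t}{X_t}$, where $\theta:[0,\infty)\to\R^d$ is deterministic and continuous, and the limit is almost sure.

\begin{proposition}\label{log}
A Grey limit $M$ either vanishes a.s.\ on $\Omega_*$, or equals $e^{-W_1-\ii W_2}$ a.s.\ for some $W_1,W_2\in\cW$.
\end{proposition}
\begin{proof}
Let $u$ be the orbit of $M$, and assume $\Q(\Omega_*\cap\{M\ne0\})>0$.

Step 1: We show that $R=\lim\ip{\re u_t}{X_t}=-\ln|M|$ is a.s.\ finite under every $\Q_{s,y}$. The function $y\mapsto\Q_{s,y}(R<\infty)$ is multiplicative with values in $[e^{-L|y|},1]$. So it equals $e^{-\ip{\kappa_s}{y}}$ with $\kappa_s\in[0,L]^d$. By the Markov property, $\kappa$ is an orbit. By L\'evy's zero-one law,
\begin{equation}\label{kappa}
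e^{-\ip{\kappa_m}{y}}=\Q_{0,y}\big(\ip{\kappa_{m+n}}{X_n}\to0\text{ as }n\to\infty\big).
\end{equation}
For $\lambda\in[0,L]^d$, concavity gives $v^i_1(\lambda)\ge\max_j(\lambda_j/L)v_1^i(Le_j)\ge c\,(e^B\lambda)_i$. The matrices $e^B$ and $e^{2B}$ have the same positive entries. Hence
\[\kappa_n\le e^{2B}\kappa_{n+2}\le Cv_1(\kappa_{n+2})=C\kappa_{n+1}.\]
So the event in \eqref{kappa} decreases with $m$, that is, $\kappa_m\le\kappa_{m+1}$. On the other hand $\ip{\kappa_n}{X_n}\to0$ on $\Omega_*\cap\{R<\infty\}$, which forces $\kappa_n\to0$. Thus $\kappa\equiv0$. Finally, $R<\infty$ on $\Omega_*$ forces $\re u_n\to0$, so $u_t\to0$ by \eqref{orb}. We put $u_\infty=0$.

Step 2: For $s\in[0,\infty]$, let $M^s$ be the Grey limit of the orbit $(u_{s+t},t\ge0)$. It is a.s.\ non-zero by Step 1. We check that $s\mapsto M^s$ is continuous from $[0,\infty]$ to $L^2(\Q)$.

It is weakly continuous, because $\Q[M^s|\cF_n]=e^{-\ip{u_{s+n}}{X_n}}$. At $s=\infty$ this suffices, since $|M^s|\le1=M^\infty$. For $s<n$ we have $\Q[|M^s|^2]=\Q_{s,\one}[|M|^2]=Q_{n-s}h_n(\one)$, where $(h_n)$ is the harmonic function of $|M|^2$. This is continuous in $s$, since $h_n$ is continuous by Lemma \ref{basic}-i). Weak continuity and continuity of the norm give the assertion.

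It follows that the variables $\Q[M^s|\cF_n]$, for $s\in[0,\infty]$ and $n\in\N\cup\{\infty\}$, form a compact subset of $L^2(\Q)$. They are a.s.\ non-zero, so the map $V\mapsto V/|V|$ is continuous on this set. Writing $\theta_t=\im u_t$, we conclude that
\begin{equation}\label{compact}
\{e^{\pm\ii\ip{\theta_{n+s}}{X_n}}:\ n\in\N,\ s\in[0,\infty]\}\ \text{ is relatively compact in }L^2(\Q).
\end{equation}

Step 3: We show that $Z_n=\ip{\theta_n}{X_n}$ is tight. The curve $(\theta_{n+s},s\in[0,\infty])$ joins $\theta_n$ to $0$. By Lemma \ref{curve}, for each $\alpha\in[0,1]$, the variable $e^{\ii\alpha Z_n}$ is a product of $4d$ members of the family \eqref{compact}. So the variables $e^{\ii\alpha Z_n}$ also form a relatively compact family. Given $\epsilon>0$, there is therefore $m$ such that
\[\Q\big[1-|\Q[e^{\ii\alpha Z_n}|\cF_m]|^2\big]\le\epsilon\qquad\text{for all }n\in\N,\ \alpha\in[0,1].\]
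Let $n>m$, and let $Z_n'$ be a conditionally independent copy of $Z_n$ given $\cF_m$. The left-hand side equals $\Q[1-\cos\alpha(Z_n-Z_n')]$. Integrating over $\alpha$ gives $\Q(|Z_n-Z_n'|>2)\le2\epsilon$.

Given $\cF_m$, $Z_n$ is a compound Poisson sum with intensity at most $L|X_m|$. Given also the total number of terms of $Z_n$ and $Z_n'$, the difference $Z_n-Z'_n$ is a sum of independent symmetric terms. By L\'evy's inequality, the probability that one of these terms exceeds $2$ in modulus is at most $4\epsilon$. Thus $\Q(|Z_n|>2K)\le4\epsilon+L\,\Q[|X_m|]/K$ for all $K>0$ and $n>m$. This is tightness.

Step 4: By Lemma \ref{basic}-iii), $(Z_n)$ is also tight under each $\Q_{m,e_j}$. Take a subsequence along which the law of $-Z_n$ converges under all these measures. By (ID), $v^j_{n-m}(\ii\alpha\theta_n)\to w^j_m(\alpha)$ for all $\alpha\in\R$, where $w^j_m$ is the exponent of an infinitely divisible law. For each $\alpha$, the sequence $w_m(\alpha)$ extends to an orbit $w_t(\alpha)=v_{m-t}(w_m(\alpha))$, $m\ge t$. The functions $w_t^j$ are again exponents, by subordination.

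Let $\varrho_t$ be the random law with exponent $\ip{w_t(\cdot)}{X_t}$. Its characteristic function is a martingale at every $\alpha$. So $(\varrho_t)$ is a right-continuous martingale with values in the probability measures on $\R$. It converges vaguely a.s. The limit has mean $\varrho_0$, hence total mass one, so the convergence is weak. By (ID), $\ip{w_t(1)}{X_t}$ converges a.s.\ in $\CC$.

Since $e^{-\ii Z_n}\to M/|M|$ a.s., we have $\Q[M/|M|\,|\cF_m]=e^{-\ip{w_m(1)}{X_m}}$. Therefore $M=\exp(-\lim\ip{\re u_t+w_t(1)}{X_t})$, which is of the required form.
\end{proof}

\begin{proposition}\label{structure}
The dimension $k$ of $\cW$ satisfies $1\le k\le d$. Let $W=\lim A_tX_t\in\R^k$ be a vector whose coordinates form a basis of $\cW$. Then:
\begin{itemize}
\item[i)] every bounded tail variable coincides a.s.\ on $\Omega_*$ with a Borel function of $W$;
\item[ii)] there is a matrix $H$ with $e^{-tH}\to0$ such that, for each $s\ge0$, $\lim_{t}A_tX_{t+s}=e^{sH}W$ a.s.;
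\item[iii)] the measure $\Q(\Omega_*\cap\{W\in\cdot\,\})$ is absolutely continuous.
\end{itemize}
\end{proposition}
\begin{proof}
Consider $d+1$ elements $\lim\ip{\theta^l_t}{X_t}$ of $\cW$. For each $t$ there is a unit vector $a(t)\in\R^{d+1}$ with $\sum_la_l(t)\theta^l_t=0$. A limit point of $a(t)$ gives a linear relation between these elements. So $k\le d$.

Fix $p$ with $\Q(\Omega_*^c)<p<1$. As $\Q(X_n=0)<p$, there is $\epsilon_n>0$ with $\Q[e^{-\epsilon_n|X_n|}]=p$. Lemma \ref{orbits}-i) gives a Grey limit with values in $[0,1]$ and mean $p$. It does not vanish a.s.\ on $\Omega_*$, and it is not a.s.\ equal to $1$. So $k\ge1$ by Proposition \ref{log}.

i) Let $f$ be a bounded real tail variable. By Proposition \ref{log}, the variable $(f-\Q[f|W,1_{\Omega_*}])1_{\Omega_*}$ is orthogonal to all Grey limits. It vanishes by Proposition \ref{CD}.

ii) By the Markov property and Lemma \ref{basic}-iii), $W^{s}=\lim_tA_tX_{t+s}$ exists a.s. Its coordinates belong to $\cW$, so $W^s=T_sW$ a.s.\ for a unique matrix $T_s$. This identity is a tail event, so it holds for every initial law. Hence $T_{s+r}=T_sT_r$.

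If $\ip{a}{W^s}=0$ a.s., then $\ip{a}{W}=0$ a.s.\ under $\Q_{0,x}$ for some $x\in(0,\infty)^d$, hence under $\Q$, and so $a=0$. Thus $T_s$ is invertible. It is measurable in $s$, because
\[\Q[W^sW^{\top};|W|\le K]=T_s\,\Q[WW^{\top};|W|\le K]\]
and the last matrix is invertible for large $K$. Therefore $T_s=e^{sH}$ for some $H$. In particular, the law of $W$ under $\Q_{t,y}$ is that of $e^{-tH}W$ under $\Q_{0,y}$.

By the branching property this law is infinitely divisible, and
\begin{equation}\label{ua}
\Q_{t,y}\big[e^{\ii\ip{a}{W}}\big]=e^{-\ip{u_t(a)}{y}},\qquad a\in\R^k,
\end{equation}
where $u^j_t$ is the exponent of $W$ under $\Q_{t,e_j}$. By the Markov property, $u(a)$ is an orbit with Grey limit $e^{\ii\ip{a}{W}}$. By Step 1 of the previous proof, $u_t(a)\to0$. So $e^{-tH}W\to0$ in probability. No proper subspace carries the law of $W$, hence $e^{-tH}\to0$.

iii) Let $\omega_y$ be the law of $W$ under $\Q_{0,y}$, and $\omega=\omega_{\one}$. We have $\omega_y*\omega_z=\omega_{y+z}$ and $\omega_y\ll\omega$. The image of $\omega$ under $e^{sH}$ is $\int Q_s(\one,\dd y)\omega_y$. Take $V_1,\dots,V_k$ of law $\omega$ and $s_1,\dots,s_k$ uniform on $[0,1]$, all independent. The law of $\sum_le^{s_lH}V_l$ is a mixture of the $\omega_y$, so it is absolutely continuous with respect to $\omega$.

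With positive probability the $V_l$ are linearly independent. The analytic map $(s_l)\mapsto\sum_le^{s_lH}V_l$ then has Jacobian $\det(HV_1,\dots,HV_k)\ne0$ at the origin, since $H$ is invertible by ii). So its Jacobian is non-zero almost everywhere, and the sum has a conditional density. Consequently the singular part of $\omega$ has mass $p<1$, and that of $\omega_y$ has mass at most $p^N$ when $y\ge N\one$. If $\Gamma$ is Lebesgue-null, then $\Q(W\in\Gamma|\cF_n)=\omega_{X_n}(e^{nH}\Gamma)\to0$ in probability on $\Omega_*$. This proves iii).
\end{proof}

We now drop the assumption $\Q(\Omega_*)>0$. Call $S$ \emph{admissible} if $\cS(X)=S$ with positive probability for some initial state. Such a set is closed. By Lemma \ref{surv}, on $\{\cS(X)\subset S\}$ the process lies in $\R_+^S$ at some integer time, and from then on it is a CB process with types $S$. If $S\neq\varnothing$, Proposition \ref{structure} applies to the latter. It gives an integer $k(S)$, a matrix $H_S$ and norming matrices $\bar A^S_t$, which we complete with zero columns. Put $W^S(X)=\lim\bar A^S_tX_t$ when the limit exists, and $W^S(X)=0$ otherwise. Put $k(\varnothing)=0$. The Markov property at the first integer time in $\R_+^S$ and Lemma \ref{basic}-iii) give the following.

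\begin{corollary}\label{CB}
Let $S$ be admissible. The statements below hold under every $\Q_{s,y}$.
\begin{itemize}
\item[i)] For each $r\ge0$, $\bar A^S_tX_{t+r}\to e^{rH_S}W^S(X)$ a.s.\ on $\{\cS(X)\subset S\}$.
\item[ii)] If $S\ne\varnothing$, the law of $W^S(X)$ on $\{\cS(X)=S\}$ is absolutely continuous.
\item[iii)] Put $\xi(X)=(\cS(X),W^{\cS(X)}(X))$. If $(h_n)$ is harmonic for $Q$ and bounded by $1$, there is a Borel function $g$, bounded by $1$ and independent of $(s,y)$, such that $h_n(X_n)\to g(\xi(X))$ a.s.
\end{itemize}
\end{corollary}

\subsection{The two regimes of immigration}\label{secimm}

We first show that flooded types carry no tail information.

\begin{lemma}\label{flood}
A harmonic function for $P$ does not depend on the flooded coordinates.
\end{lemma}
\begin{proof}
Let $i$ satisfy \eqref{heavy} and let $J$ be the set of its descendants. Take $x\in\R_+^d$, $y\in\R_+^J$ and a harmonic function with $|h_n|\le1$. Since $(h_{m+n},n\ge0)$ is harmonic too, it is enough to prove that $h_0(x+y)=h_0(x)$.

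Let $Y$ start from $x$ and let $X$ be an independent CB process started from $y$. Then $\Delta_n=h_n(Y_n+X_n)-h_n(Y_n)$ is a bounded martingale. By Lemma \ref{basic}-i),
\[|\Delta_n|\le\sqrt L\,|X_n|\,\big(\min_{j\in J}Y^j_n\big)^{-1/2}.\]
By Markov's inequality and the Borel--Cantelli lemma, there is $K>0$ such that a.s.\ $|X_n|\le e^{Kn}$ for large $n$.

The immigration jumps form a Poisson process with intensity $\dd t\,\nu(\dd z)$, and each of them starts an independent CB process. Consider a jump with $z_i>e^{4Kn}$ arriving in $(n-2,n-1]$, and let $r\in[1,2]$ be its age at time $n$. For $j\in J$, its progeny of type $j$ at time $n$ is smaller than $e^{3Kn}$ with probability at most
\[\exp\big(1-z_iv^i_r(e^{-3Kn}e_j)\big)\le\exp(1-ce^{Kn}).\]
Here we used concavity and $\min_{r\in[1,2]}v^i_r(e_j)>0$. By \eqref{heavy}, $\sum_n\nu(z_i>e^{4Kn})=\infty$. The arrival intervals are disjoint, so the second Borel--Cantelli lemma shows that a.s.\ $\min_{j\in J}Y^j_n\ge e^{3Kn}$ infinitely often. Hence the limit of $\Delta_n$ is $0$, and $\Delta_0=0$.
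\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The flooded types form a closed set. By Lemma \ref{flood}, $Y$ and its projection on the other types have the same tail $\sigma$-field up to null sets. If all types are flooded there is nothing more to prove. Otherwise we replace $Y$ by this projection, so that
\begin{equation}\label{logmom}
\int\ln(1+|z|)\,\nu(\dd z)<\infty.
\end{equation}

Step 1: Write $Y=\sum_{m\ge0}Y^{(m)}$. Here $Y^{(0)}$ is the progeny of $Y_0$, and for $m\ge1$, $Y^{(m)}$ is the progeny of the immigration during $(m-1,m]$. These processes are independent, and those with $m\ge1$ have the same law up to a time shift. Let $(\cG_t)$ be the filtration they generate. From time $r\in\N$ on, $Y^{\le r}=\sum_{m\le r}Y^{(m)}$ is a CB process started from $Y_r$.

Let $I$ be the set of descendants of the types $i$ with $\Phi(e_i)>0$. Let $S_0$ be the set of descendants of the supercritical classes contained in $I$. For $m\ge1$, $Y^{(m)}$ lives in $\R^I_+$, and at time $m$ it charges each type of $I$ with positive probability. By Lemma \ref{surv}-i) and independence, each supercritical class in $I$ a.s.\ survives in some $Y^{(m)}$. Therefore, almost surely,
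\begin{equation}\label{SS}
\cS=\cS(Y^{(0)})\cup S_0,\qquad\cS(Y^{\le r})\subset\cS\ \text{ with equality for large }r.
\end{equation}

Step 2: Fix a non-empty $S$ with $\PP(\cS=S)>0$. It is admissible and contains $S_0$. A CB process with types $S\cup I$ satisfies $\cS(X)\subset S$. So by Corollary \ref{CB}-i), formula \eqref{ua} with $W=W^S(X)$ defines orbits $u(a)$ of that process. They tend to $0$, because $e^{-tH_S}\to0$. By Lemma \ref{orbits}-ii) they do so exponentially fast. We extend them by $0$ to the remaining types. Since $|\Phi(\lambda)|\le|\beta||\lambda|+\int(2\wedge|\lambda||z|)\nu(\dd z)$, condition \eqref{logmom} gives
\[\int_0^\infty|\Phi(u_t(a))|\,\dd t<\infty,\qquad a\in\R^{k(S)}.\]
The variables $W^S(Y^{(m)})$ are independent. For $m\ge1$ their characteristic functions are $\exp(-\int_{m-1}^m\Phi(u_t(a))\dd t)$. So the partial sums $V_r=\sum_{m\le r}W^S(Y^{(m)})$ are Cauchy in probability, and hence converge a.s.\ to a vector $V$.

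On $\{\cS=S\}$ we have $Y^{(0)}_t\in\R_+^S$ for large $t$, and then
\[\E\big[e^{\ii\ip{a}{V}}\big|\cG_t\big]=e^{-\ip{u_t(a)}{Y_t}}\exp\Big(-\int_t^\infty\Phi(u_s(a))\dd s\Big).\]
By martingale convergence, the conditional law of $V$ given $\cG_t$ tends a.s.\ to $\delta_V$. The last factor tends to $1$. By (ID), a.s.\ on $\{\cS=S\}$,
\begin{equation}\label{linlim}
\ip{u_t(a)}{Y_t}\longrightarrow-\ii\ip{a}{V}\qquad\text{for all }a.
\end{equation}
Let $A^S_t$ be the matrix with rows $-\im u_t(a)$, where $a$ runs through the standard basis of $\R^{k(S)}$. It does not depend on the initial law. This proves i), with $W=V$ on $\{\cS=S\}$.

Step 3: Put $\xi=(\cS,W)$ and $\xi_r=\xi(Y^{\le r})$. We claim that if $s\in\N$, $Z$ is bounded and $\cG_s$-measurable, and the $g_r$ are Borel functions bounded by $1$, then
\begin{equation}\label{tv}
\E\big[Z\,(g_r(\xi_r)-g_r(\xi))\big]\underset{r\to\infty}{\longrightarrow}0.
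\end{equation}
The event $\{\cS=\varnothing\}$ contributes nothing. Let $S$ be as in Step 2. By \eqref{SS}, the events $E_q=\{\cS(Y^{\le q})=S\}$ increase a.s.\ to $\{\cS=S\}$. On $E_q$ and for $r\ge q$, we have $\xi_r=(S,V_r)$ and $\xi=(S,V)$.

Take $q\ge s$. By Corollary \ref{CB}-ii), the signed measure $\E[Z;E_q\cap\{V_q\in\cdot\,\}]$ has a density $\phi$. The triple $(Z,1_{E_q},V_q)$ is independent of $(V_r-V_q,r\ge q)$. So the contribution of $E_q$ to \eqref{tv} is at most
\[\E\int|\phi(w+V-V_r)-\phi(w)|\,\dd w\]
in modulus, and this tends to $0$ as $r\to\infty$. Letting $q\to\infty$ proves \eqref{tv}. The same independence, with $Z=1$, shows that $V$ has a density on each $E_q$. This proves iii).

Step 4: The variable $\xi$ is $\cT$-measurable. Conversely, let $f$ be a tail variable with $|f|\le1$ and let $(h_n)$ be its harmonic function. For $n\ge r$, set
\[h^r_n(y)=\int h_n(y+z)\,P_{n-r}(0,\dd z).\]
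Since $Q_1(y)*P_{n+1-r}(0)=\int P_{n-r}(0,\dd z)P_1(y+z)$, we have $Q_1h^r_{n+1}=h^r_n$. So $(h^r_n)$ extends to a harmonic function for $Q$, and $h^r_r=h_r$. By Corollary \ref{CB}-iii), $h_r(Y_r)=\E[g_r(\xi_r)|\cG_r]$ for some $g_r$ bounded by $1$. For $Z$ as in Step 3 and $r\ge s$, this gives
\[\E[Zf]=\E[Zh_r(Y_r)]=\E[Zg_r(\xi_r)]=\E[Zg_r(\xi)]+o(1).\]
Hence $g_r(\xi)\to f$ weakly in $L^2$. The subspace of $\sigma(\xi)$-measurable variables is weakly closed, so it contains $f$. This proves ii).
\end{proof}

\subsection{On the case of finite variance}\label{secvar}

Second moments of the branching make $k(S)$ explicit. The immigration is still arbitrary. For $\theta\in\CC^d$, let
\[q_i(\theta)=2c_i|\theta_i|^2+\int|\ip{\theta}{z}|^2\pi_i(\dd z).\]

\begin{theorem}\label{dim}
Let $S\neq\varnothing$ satisfy $\PP(\cS=S)>0$, and assume $\int|z|^2\pi_i(\dd z)<\infty$ for $i\in S$. Let $\rho_i$ be the largest Perron eigenvalue among the classes in $S$ from which $i$ descends. Then
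\[k(S)=\dim\Big\{w\in\R^S:\ \int_0^\infty e^{\rho_it}q_i(e^{-tB_S}w)\,\dd t<\infty\ \text{ for all }i\in S\Big\}.\]
\end{theorem}
\begin{proof}
By the definition of $k(S)$, we may assume $S=\{1,\dots,d\}$ and work in the setting of Proposition \ref{structure}. Put $m_i(t)=\Q[X^i_t]$. For a $C^1$ function $\theta$ with values in $\CC^d$, the stochastic equation for $X$, see \cite{BLP}, gives
\begin{equation}\label{semi}
\ip{\theta_t}{X_t}=\ip{\theta_0}{\one}+\int_0^t\ip{\theta_s'+B\theta_s}{X_s}\dd s+N_t.
\end{equation}
Here $N$ is a martingale whose continuous part has bracket $\int_0^t\sum_i2c_i|\theta_s^i|^2X^i_s\dd s$, and whose jumps $\ip{\theta_s}{z}$ occur at rate $\sum_iX^i_s\pi_i(\dd z)$. Thus $\Q[|N_t|^2]$ increases to
\[\mathcal I(\theta)=\int_0^\infty\sum_im_i(t)q_i(\theta_t)\,\dd t.\]
We have $ce^{\rho_it}\le m_i(t)\le C(1+t)^de^{\rho_it}$, and a square-integrable exponential polynomial decays exponentially. So the space in the statement is $\mathcal V=\{w:\mathcal I(e^{-\cdot B}w)<\infty\}$. For $w\in\mathcal V$, the martingale $\ip{e^{-tB}w}{X_t}$ is bounded in $L^2$. Its limit lies in $\cW$ and has mean $\ip{w}{y}$ under $\Q_{0,y}$. This defines a linear injection of $\mathcal V$ into $\cW$. We show that it is onto.

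Step 1: There is $p>0$ such that $\Q(X^j_t\ge m_j(t)/2)\ge p$ for all $t$ and $j$. Indeed, $q_i(\theta)$ involves only the coordinates descending from $i$, so $q_i(\theta)\le C(e^B\theta)_i^2$ for $\theta\ge0$. Also $(e^{rB})_{ij}\le m_j(r)$. Hence
\[\operatorname{Var}X^j_t=\int_0^t\sum_im_i(s)q_i(e^{(t-s)B}e_j)\dd s\le Cm_j(t+1)\int_0^tm_j(r+1)\dd r.\]
Now $m_j(t+s)=\sum_im_i(s)(e^{tB})_{ij}$, and every $m_i(s)$ tends to infinity. So $m_j(t+s)$ is comparable to $m_j(t)$ for bounded $s$, and $m_j(t+s_0)\ge2m_j(t)$ for some $s_0$. The variance is therefore at most $Cm_j(t)^2$, and the Paley--Zygmund inequality applies.

Step 2: If $\theta_t\to0$ and $N$ has a.s.\ finite total quadratic variation, then $\mathcal I(\theta)<\infty$. To see this, truncate the jumps of the quadratic variation at $1$. The resulting increasing process is finite at infinity and has bounded jumps, so its compensator is a.s.\ finite at infinity too. For large $r$, the forms $\int_{|z|\le r}|\ip{\theta}{z}|^2\pi_i(\dd z)$ and $\int|\ip{\theta}{z}|^2\pi_i(\dd z)$ have the same kernel, and so they are comparable. As $\theta_t\to0$, it follows that
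\[\Xi=\int_0^\infty\sum_iX^i_tq_i(\theta_t)\dd t<\infty\quad\text{a.s.}\]
Choose $K$ with $\Q(\Xi>K)\le p/2$. By Step 1, $\Q[X^i_t;\Xi\le K]\ge p\,m_i(t)/4$. Hence $\mathcal I(\theta)\le4K/p$.

Step 3: Let $u=u(a)$ be given by \eqref{ua}. As in \eqref{linlim}, $\ip{u_t}{X_t}\to-\ii\ip{a}{W}$ a.s. The bounded martingale $e^{-\ip{u_t}{X_t}}$ has finite quadratic variation. Since its exponent converges, so has $\ip{u_t}{X_t}$. By Step 2, $\mathcal I(u)<\infty$. Moreover $|(u_t'+Bu_t)_i|=|\Psi_i(u_t)+(Bu_t)_i|\le q_i(u_t)/2$. So \eqref{semi} with $\theta=u$ converges in $L^1$, and $W$ is integrable.

By Lemma \ref{basic}-ii) and the branching property, $W$ is integrable under every $\Q_{0,y}$, with mean $Gy$ for some matrix $G$. Then $\Q_{t,y}[\ip{a}{W}]=\ip{a}{e^{-tH}Gy}=:\ip{\theta_t}{y}$, and $\theta_t\to0$. The Markov property gives $\theta_t=e^{-tB}\theta_0$. The martingale $\ip{\theta_t}{X_t}$ is uniformly integrable with limit $\ip{a}{W}$, so it has finite quadratic variation. By Step 2, $\theta_0\in\mathcal V$.
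\end{proof}

\begin{example}
Let $\Psi_1(\lambda)=\lambda_1^2-a\lambda_1-\lambda_2$ and $\Psi_2(\lambda)=\lambda_2^2-b\lambda_2$ with $a,b>0$, and let $\Phi(e_1)>0$. Both types are supercritical, and type $2$ descends from type $1$.
\begin{enumerate}
\item If \eqref{heavy} holds for $i=1$, then $\cT$ is trivial.
\item If it holds for $i=2$ only, then $\cS=\{1\}$ and $W$ has dimension one.
\item If it holds for neither type, then $\cS=\{1,2\}$. The dimension of $W$ is two if $b>a/2$, and one if $b\le a/2$.
\end{enumerate}
\end{example}

With first moments only, the matrices of Theorem \ref{main} are obtained from solutions of $u'=\Psi(u)$ tending to $0$, as in Grey's theorem for one type. We do not give a closed formula for $k(S)$ in that generality. Processes that fail \eqref{G} or have infinite mean are not treated here.

\end{document}
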